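# A short proof of the Jamneshan–Tao conjecture via polynomial lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, González-Sánchez and Szegedy recently proved the Jamneshan–Tao conjecture by embedding every compact finite-rank nilspace in a nilmanifold. We give a short, direct construction of such an embedding. Cover the nilspace by a free nilspace, and send each point to its fibre. The fibres are polynomial images of the integer lattice, and they all belong to one explicit nilmanifold of such images. The embedding uses only the basic description of a nilspace as a tower of abelian bundles. Its target depends only on the step and on a bound for the ranks of the structure groups.

## 1. Introduction

### Known results

Jamneshan and Tao [JT, Conjecture 1.11] conjectured that, on any finite abelian group, a bounded function with large Gowers $U^{k+1}$-norm correlates with a degree-$k$ nilsequence of bounded complexity. They proved the case $k=2$. The models for the conjecture are the inverse theorems of Green–Tao–Ziegler [GTZ] and Tao–Ziegler [TZ]. Later work treated groups of bounded exponent [JST] and of bounded rank [CGS2].

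Candela and Szegedy [CS] had proved the analogous statement with compact finite-rank (CFR) nilspaces in place of nilmanifolds. The remaining difficulty was to pass from nilspaces to nilmanifolds. Candela, González-Sánchez and Szegedy [CGS3] overcame it by proving that every $k$-step CFR nilspace embeds in a $k$-step toral nilspace. They deduced the conjecture for all second-countable compact abelian groups. To my knowledge, theirs is the only previous proof.

### Results

Let $V=(\mathbb R^m)^k$ and $\Lambda=(\mathbb Z^m)^k$. Write $u=(u_1,\dots,u_k)\in V$, give the coordinates of the block $u_i$ weight $i$, and compute degrees of polynomials with these weights. Let $G$ be the group of maps $g:V\to V$ of the form
$$g(u)_i=u_i+p_i(u_1,\dots,u_{i-1}),\qquad \deg p_i\le i-1,$$
where the $p_i$ are $\mathbb R^m$-valued polynomials. Let $\Gamma$ be the stabiliser of the set $\Lambda$. Then
$$N_{k,m}:=G/\Gamma$$
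is the space of "polynomial lattices" $g\Lambda\subset V$. We check in Section 3 that it is a filtered nilmanifold of degree $k$ with connected filtration groups. For example, $N_{1,m}$ is a torus and $N_{2,1}$ is the Heisenberg nilmanifold.

Put $\mathbb T=\mathbb R/\mathbb Z$. Say that a CFR nilspace has *width at most $m$* if each structure group is isomorphic to a product of $m$ closed, possibly trivial, subgroups of $\mathbb T$. Every CFR nilspace has finite width.

**Theorem 1.** *Let $X$ be a $k$-step CFR nilspace of width at most $m$. There is a continuous injection $\iota:X\to N_{k,m}$ such that a map $c:\{0,1\}^n\to X$ is a cube if and only if $\iota\circ c$ is a cube.*

**Theorem 2.** *Let $k\ge1$ and $0<\delta\le1$. There are $m=m(k,\delta)$ and a finite set $\Psi=\Psi(k,\delta)$ of $1$-bounded Lipschitz functions on $N_{k,m}$ with the following property. Let $Z$ be a second-countable compact Hausdorff abelian group, and let $f:Z\to\mathbb C$ be a $1$-bounded Borel function with $\|f\|_{U^{k+1}}\ge\delta$. Then there are $\psi\in\Psi$ and a continuous nilspace morphism (polynomial map) $\phi:Z\to N_{k,m}$ such that*
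$$\bigl|\mathbb E_{x\in Z}\,f(x)\overline{\psi(\phi(x))}\bigr|\ge \tfrac14\,\delta^{2^{k+1}}.$$

Here $Z$ has its standard cubes, and "Lipschitz" refers to any smooth Riemannian metric.

Theorem 2 contains [CGS3, Theorem 1.2], and hence the Jamneshan–Tao conjecture. Theorem 1 contains [CGS3, Theorem 1.1], as well as its strengthening to induced subnilspaces.

### What is new

The proof in [CGS3] writes $X$ as the quotient of a free nilspace by a *pure* translation lattice. To make the action pure, it enlarges both the space and the group at every step of an induction. It then applies the theory of such quotients from [CGS1] to obtain a toral nilspace. Finally it applies the theorem that toral nilspaces are nilmanifolds.

The new observation is that no group needs to act on the cover. We take the ordinary cover $q:F\to X$ by a free nilspace, with no auxiliary coordinates. After one fixed change of variables, every fibre of $q$ is a polynomial lattice, and the embedding is
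$$x\longmapsto q^{-1}(x).$$
This removes translation lattices, pureness, fibre-transitivity, quotients of locally compact nilspaces, and the structure theorem for toral nilspaces from the proof. It also gives a stronger conclusion: one explicit nilmanifold, of dimension $O_k(m^k)$, contains all $k$-step CFR nilspaces of width at most $m$.

Several ingredients are due to earlier authors. Free nilspaces and covers by them come from Szegedy [S] and from [CGS1]. The group $G$ is the translation group of $V$ described in [CGS1, Theorem 3.15], and a related nilmanifold of degree 2 appears in [JT]. The polynomials $P_i$ in Section 4 are analogues of the lifted cocycles of [CGS3]. The deduction of Theorem 2 from an embedding follows [CGS1, CGS3].

Like [CGS3], we need two lifting lemmas for free nilspaces. That paper imports them from [CGS1]. We give short elementary proofs in Section 6, so no result of [CGS1] or [CGS3] is assumed.

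## 2. Preliminaries

### Nilspaces

We use the standard definitions [ACS, C1, C2]. The set of $n$-cubes of a nilspace $X$ is $C^n(X)\subset X^{\{0,1\}^n}$, and a *morphism* is a map that preserves cubes. A $0$-step nilspace is a point.

Given a coordinate direction of $\{0,1\}^n$, write $[c_0,c_1]$ for the map whose restrictions to the lower and upper faces in that direction are $c_0$ and $c_1$. Cubes can be *glued*: if $[c_0,c_1]$ and $[c_1,c_2]$ are cubes, then so is $[c_0,c_2]$ [C1, §3.1].

A map $a$ from $\{0,1\}^n$ to an abelian group has a unique expansion $a(v)=\sum_{S\subset\{1,\dots,n\}}v^Sa_S$, where $v^S=\prod_{l\in S}v_l$. It has *degree at most $k$* if $a_S=0$ for $|S|>k$. Its top coefficient is
$$\sigma(a)=\sum_v(-1)^{n-|v|}a(v),\qquad |v|=v_1+\dots+v_n .$$

We quote two theorems, both also used in [CGS3]. The first is the basic bundle decomposition of Antolín Camarena and Szegedy [ACS]. See [C1, Theorem 3.2.19] and [C2, Proposition 2.1.9 and §2.5]; the local triviality is due to Gleason.

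**Theorem A.** *Let $X$ be a $k$-step CFR nilspace, $k\ge1$, with structure groups $A_1,\dots,A_k$, which are compact abelian Lie groups. Then $X$ is a locally trivial principal $A_k$-bundle $\pi:X\to X'$ over a $(k-1)$-step CFR nilspace with structure groups $A_1,\dots,A_{k-1}$. Moreover:*

*(i) the cubes of $X'$ are exactly the projections of cubes of $X$;*

*(ii) for $c\in C^n(X)$ and $a:\{0,1\}^n\to A_k$, the map $c+a$ is a cube if and only if $a$ has degree at most $k$.*

The second is the nilspace inverse theorem [CS, Theorem 1.6]. It is used only in Section 5.

**Theorem B.** *Given $k$ and $\delta$, there are $M>0$ and a finite list of $k$-step CFR nilspaces, each with a fixed compatible metric, such that the following holds. For $Z$ and $f$ as in Theorem 2, there are $X$ in the list, a continuous morphism $\phi_0:Z\to X$ and an $M$-Lipschitz function $h:X\to\mathbb C$ with*
$$|h\circ\phi_0|\le1,\qquad \bigl|\mathbb E\, f\,\overline{h\circ\phi_0}\bigr|\ge\tfrac12\,\delta^{2^{k+1}}.$$

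### Free nilspaces

Consider real coordinate spaces whose coordinates have positive integer weights. The degree of a polynomial always means its weighted degree, and a polynomial of negative degree is zero. The cube variables $v_1,\dots,v_n$ have weight $1$.

A polynomial map between such spaces is *admissible* if each output coordinate of weight $w$ has degree at most $w$. Compositions of admissible maps are admissible.

A *free nilspace* is a product $F=R_1\times\dots\times R_\ell\subset\mathbb R^\ell$ of nonzero closed subgroups of $\mathbb R$, with a weight on each coordinate. After rescaling, each factor is $\mathbb Z$ or $\mathbb R$. Its $n$-cubes are the maps $\{0,1\}^n\to F$ that are restrictions of admissible maps. They form a group under addition. An admissible map that sends one free nilspace into another is a morphism.

The following two lemmas are proved in Section 6.

**Lemma 3.** *Let $F$ be a free nilspace and let $\pi:X\to X'$ be as in Theorem A. Every continuous morphism $F\to X'$ lifts to a continuous morphism $F\to X$.*

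**Lemma 4.** *Let $F$ be a free nilspace and let $f:F\to\mathbb T$ be continuous. Suppose that $f\circ c$ has degree at most $k$ for every cube $c$. Then $f$ is the reduction modulo $1$ of a real polynomial of degree at most $k$.*

## 3. The nilmanifold of polynomial lattices

Write $u_{<i}=(u_1,\dots,u_{i-1})$. Call a map $g:V\to V$ *triangular* if
$$g(u)_i=u_i+p_i(u_{<i}),\qquad \deg p_i\le i\qquad(1\le i\le k).$$
Triangular maps are admissible. They form a group, since the inverse is found by solving for $u_1,u_2,\dots$ in turn.

For $j\ge1$, let $G_j$ be the set of triangular maps with $\deg p_i\le i-j$ for all $i$. Thus $G_1=G$ and $G_{k+1}=\{1\}$. Put $G_0=G$.

**Lemma 5.** *With this filtration, $G/\Gamma$ is a filtered nilmanifold of degree $k$, and every $G_j$ is connected.*

*Proof.* Let $g^*$ be the operator $P\mapsto P\circ g$ on polynomials. Expanding monomials shows that a triangular map $g$ lies in $G_j$, for $j\ge1$, exactly when $g^*-1$ lowers degrees by at least $j$. So $G_j$ is a group. The operator identity
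$$\alpha^{-1}\beta^{-1}\alpha\beta-1=\alpha^{-1}\beta^{-1}\bigl((\alpha-1)(\beta-1)-(\beta-1)(\alpha-1)\bigr)$$
gives $[G_j,G_{j'}]\subset G_{j+j'}$.

Expand each $p_i$ in the basis consisting of products of binomial coefficients $\binom{x}{r}$, one for each scalar variable $x$. The coefficients identify $G$ with a Euclidean space, in which the group operations are polynomial and each $G_j$ is a linear subspace. So $G$ is a nilpotent Lie group and the $G_j$ are closed and connected.

We have $g\Lambda=\Lambda$ exactly when every $p_i$ is integer-valued on integer points. This means that all the coefficients are integers, so $\Gamma$ is discrete.

Finally, let $g\in G_j$. Let $\gamma\in\Gamma\cap G_j$ add an integer-valued polynomial $p(u_{<i})$ of degree at most $i-j$ to block $i$, and fix the other blocks. Passing from $g$ to $g\gamma$ adds $p$ to $p_i$ and leaves $p_1,\dots,p_{i-1}$ unchanged. Doing this for $i=1,\dots,k$ in turn, we can bring all coefficients into $[0,1]$. Hence $\Gamma\cap G_j$ is cocompact in $G_j$. ∎

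The cubes of $N_{k,m}$ are, by definition, the projections of the Host–Kra cubes of $G$. The latter form the group generated by the maps $\{0,1\}^n\to G$ that equal some $h\in G_j$ on a face of codimension $j$ and equal $1$ elsewhere. As usual, this makes $N_{k,m}$ a compact $k$-step nilspace [C2, Proposition 1.1.2]. It is toral, since its structure groups $G_j/G_{j+1}(\Gamma\cap G_j)$ are tori.

**Lemma 6.** *A family $(g_v)_{v\in\{0,1\}^n}$ in $G$ is a Host–Kra cube if and only if $(v,u)\mapsto g_v(u)$ is the restriction of an admissible map.*

*Proof.* Call such families admissible. They are closed under pointwise composition. The generator equal to $h\in G_j$ on a face $D$ of codimension $j$ is
$$(v,u)\mapsto u+1_D(v)\,(h(u)-u).$$
This is admissible because $1_D$ has degree $j$. Inverses of generators are generators, so every cube is admissible.

Conversely, let $(g_v)$ be admissible. Write $g_v(u)=u+\sum_Sv^Sp_S(u)$, where block $i$ of $p_S$ has degree at most $i-|S|$. List the vertices so that $|v|$ is nondecreasing. Let $\omega$ be the first vertex with $g_\omega\ne1$, and let $S$ be its support. Then $p_T=0$ for $T\subsetneq S$, so $g_\omega(u)=u+p_S(u)$ and $g_\omega\in G_{|S|}$.

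Multiply the family by the generator equal to $g_\omega^{-1}$ on the face $\{v\ge\omega\}$. The result is admissible, and it is trivial at $\omega$ and at all earlier vertices. Repeating this reduces the family to the identity. ∎

## 4. The embedding

Let $X$ be as in Theorem 1. Realise each structure group $A_i$ as a product subgroup of $\mathbb T^m$, and let $B_i\subset\mathbb R^m$ be its preimage. Then
$$F=B_1\times\dots\times B_k$$
is a free nilspace with $\Lambda\subset F\subset V$. We construct a cover of $X$ by $F$, and parametrise its fibres at the same time.

**Proposition 7.** *There are a continuous map $q:F\to X$ and a polynomial map $\Phi:V\times V\to V$ of the form*
$$\Phi(t,u)_i=t_i+u_i+P_i(t_{<i},u_{<i}),\qquad\deg P_i\le i,$$
*such that:*

*(a) the cubes of $X$ are exactly the maps $q\circ c$ with $c$ a cube of $F$, and $q$ maps the compact set $F\cap[0,1]^{km}$ onto $X$;*

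*(b) $q^{-1}(q(t))=\Phi(t,\Lambda)$ for every $t\in F$.*

*Proof.* We induct on $k$, the case $k=0$ being trivial. Let $F',\Lambda',q',\Phi'$ be the objects for $X'$. By Lemma 3, $q'$ lifts to a continuous morphism $s:F'\to X$. For $t=(t',t_k)\in F'\times B_k$, put
$$q(t)=s(t')+\bar t_k,$$
where the bar denotes reduction modulo $\mathbb Z^m$.

By Theorem A and induction, the cubes of $X$ are exactly the maps $s\circ c'+a$, where $c'$ is a cube of $F'$ and $a$ is an $A_k$-valued map of degree at most $k$. Lifting the coefficients of $a$ to $B_k$ gives the first part of (a). The second part follows by induction, because $B_k\cap[0,1]^m$ maps onto $A_k$.

By (b) for $X'$, the admissible map $\Phi'$ sends the free nilspace $F'\times\Lambda'$ into $F'$. Also by (b), the two continuous morphisms
$$(t',\lambda')\mapsto s(t'),\qquad (t',\lambda')\mapsto s(\Phi'(t',\lambda'))$$
have the same projection to $X'$. Their difference is therefore a continuous map into $A_k\subset\mathbb T^m$. By Theorem A(ii), it has degree at most $k$ on every cube. Lemma 4, applied to each coordinate, gives an $\mathbb R^m$-valued polynomial $P_k$ of degree at most $k$ with
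$$\overline{P_k(t',\lambda')}=s(t')-s(\Phi'(t',\lambda'))\qquad(t'\in F',\ \lambda'\in\Lambda').$$
Together with $\Phi'$, this defines $\Phi$. Since $P_k(t',\lambda')\in B_k$, we have $\Phi(F\times\Lambda)\subset F$.

For $t,y\in F$, the equation $q(y)=q(t)$ says that
$$q'(y')=q'(t')\quad\text{and}\quad \bar y_k-\bar t_k=s(t')-s(y').$$
Equivalently, for some $\lambda'\in\Lambda'$,
$$y'=\Phi'(t',\lambda')\quad\text{and}\quad y_k\in t_k+P_k(t',\lambda')+\mathbb Z^m .$$
This says exactly that $y\in\Phi(t,\Lambda)$, proving (b). ∎

**Proof of Theorem 1.** Each map $\Phi_t=\Phi(t,\cdot)$ is triangular. Put
$$g_t=\Phi_0^{-1}\circ\Phi_t .$$
The map $(t,u)\mapsto g_t(u)$ is admissible, and $g_0(u)=u$. So every monomial in $g_t(u)_i-u_i$ involves a coordinate of $t$, and therefore has degree at most $i-1$ in $u$. Hence $g_t\in G$.

By (b), for $t\in F$,
$$g_t\Lambda=\Phi_0^{-1}\bigl(q^{-1}(q(t))\bigr).\tag{1}$$
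Since $\Gamma$ is the stabiliser of $\Lambda$, it follows that $g_t\Gamma=g_y\Gamma$ if and only if $q(t)=q(y)$. Thus
$$\iota(q(t)):=g_t\Gamma$$
is a well-defined injection $X\to N_{k,m}$.

The map $\iota\circ q$ is continuous. By (a), $q$ restricts to a continuous surjection from a compact space onto $X$, which is a quotient map. So $\iota$ is continuous.

Let $c$ be a cube of $X$. By (a), $c(v)=q(t_v)$ for some cube $(t_v)$ of $F$. The family $(g_{t_v})$ is admissible, by composition. So $\iota\circ c$ is a cube, by Lemma 6.

Conversely, suppose that $\iota(c(v))=h_v\Gamma$ for a Host–Kra cube $(h_v)$. Put $t_v=\Phi_0(h_v(0))$. By (1),
$$t_v\in\Phi_0(h_v\Lambda)=q^{-1}(c(v))\subset F .$$
By Lemma 6, $v\mapsto t_v$ is the restriction of an admissible map, so it is a cube of $F$. Its image $c$ is a cube of $X$, by (a). ∎

**Example.** Consider the 3-step nilspace of [CGS3, Example 4.2], for which the construction in that paper adds five auxiliary coordinates. It is covered by $\mathbb Z^3$ with weights $1,1,3$. The fibre through $(x,y,z)$ is
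$$\{(x+2a,\ y+2b,\ z+bx^2+4c):a,b,c\in\mathbb Z\}.$$
This is the image of $2\mathbb Z\times2\mathbb Z\times4\mathbb Z$ under
$$(\xi,\eta,\zeta)\mapsto(\xi+x,\ \eta+y,\ \zeta+z+x^2\eta/2).$$
Up to rescaling and unused coordinates, this map is $g_{(x,y,z)}$. It need not preserve the cover $\mathbb Z^3$, and our argument does not require it to.

## 5. The inverse theorem

**Proof of Theorem 2.** Put $\varepsilon=\delta^{2^{k+1}}/4$. Take $M$ and the finite list of nilspaces from Theorem B, and let $m$ bound their widths. For each $X$ in the list, fix an embedding $\iota_X:X\to N_{k,m}$ from Theorem 1. Note that composing a complex function with the nearest-point projection onto the closed unit disc does not increase Lipschitz constants or uniform distances.

By the Arzelà–Ascoli theorem, the $1$-bounded $M$-Lipschitz functions on $X$ form a compact set $K_X$ in the uniform norm. Since $\iota_X$ is continuous and injective, the Stone–Weierstrass theorem shows that the functions $\psi\circ\iota_X$, with $\psi$ Lipschitz on $N_{k,m}$, are dense in $C(X)$. So finitely many of them approximate every member of $K_X$ to within $\varepsilon$. Projecting onto the disc, we may take these $\psi$ to be $1$-bounded. Let $\Psi$ be the finite set of all $\psi$ chosen as $X$ runs through the list.

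Given $Z$ and $f$, take $X,\phi_0,h$ from Theorem B. Projecting $h$ onto the disc does not change $h\circ\phi_0$, so we may assume $h\in K_X$. Choose $\psi\in\Psi$ with $\|h-\psi\circ\iota_X\|_\infty\le\varepsilon$, and put $\phi=\iota_X\circ\phi_0$. Then
$$\bigl|\mathbb E\,f\,\overline{\psi\circ\phi}\bigr|\ge2\varepsilon-\varepsilon=\varepsilon .\qquad∎$$

Theorem B holds more generally when $Z$ is an inverse limit of CFR coset nilspaces. The same proof gives Theorem 2 in that generality.

## 6. Proofs of the lifting lemmas

Lemma 3 is a form of the splitting theorem of [S, Theorem 5] and [CGS1, Theorem 4.1]. Lemma 4 is a form of [CGS1, Theorem 3.11]. For Lemma 3 we use the idea, from [ACS, S], that differentiating an extension along a translation lowers its degree. We handle the real directions by an explicit integration.

Let $F$ be a free nilspace and $A$ an abelian Lie group. A *cocycle* on $C^n(F)$ is a continuous map $\rho:C^n(F)\to A$ that is invariant under permutations of $v_1,\dots,v_n$ and satisfies
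$$\rho[c_0,c_2]=\rho[c_0,c_1]+\rho[c_1,c_2]$$
in every direction, whenever $[c_0,c_1]$ and $[c_1,c_2]$ are cubes. It follows that $\rho[c,c]=0$ and that reflecting a direction changes the sign of $\rho$.

For continuous $f:F\to A$, the map $\partial f(c):=\sigma(f\circ c)$ is a cocycle.

**Lemma 8.** *Every cocycle on $C^n(F)$ equals $\partial f$ for some continuous $f:F\to A$.*

*Proof.* We induct on $n$, for all $F$ and $A$ at once, and for fixed $n$ on the number of factors of $F$. If $n=0$, take $f=\rho$. If $n\ge1$ and $F$ is a point, then $\rho=0$.

Otherwise, after rescaling, $F=F'\times R$ with $R=\mathbb Z$ or $\mathbb R$. Let $e=(0,1)$, and let $w$ be the weight of $R$. Put
$$d=\min(w,n)\ge1,\qquad D=\{v:v_1=\dots=v_d=1\}.$$
Then $re1_D$ is a cube for every $r\in R$.

*Step 1: differentiate.* For $b\in C^{n-d}(F)$, let $\hat b(v)=b(v_{d+1},\dots,v_n)$, and define
$$\rho_r(b)=\rho(\hat b+re1_D)\qquad(r\in R).$$
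Each $\rho_r$ is a cocycle on $C^{n-d}(F)$, and $\rho_0=0$. We claim that
$$\rho(c+re1_D)-\rho(c)=\rho_r(c|_D)\qquad(c\in C^n(F)).\tag{2}$$

Fix a direction $l\le d$. In that direction, write $c=[c_0,c_1]$ and $c+re1_D=[c_0,c_1']$. By additivity, the left side of (2) equals $\rho[c_1,c_1']$, which does not depend on $c_0$. So we may replace $c$ by $[c_1,c_1]$. Doing this for $l=1,\dots,d$ replaces $c$ by $\widehat{c|_D}$, and proves (2).

Applying (2) to the cube $\hat b+re1_D$, with increment $y$, gives
$$\rho_{r+y}(b)=\rho_r(b)+\rho_y(b+re)\qquad(r,y\in R).\tag{3}$$

*Step 2: integrate.* We find a continuous $f:F\to A$ such that
$$\rho_r(b)=\partial f(b+re)-\partial f(b)\qquad(r\in R,\ b\in C^{n-d}(F)).\tag{4}$$

Suppose $R=\mathbb Z$. By induction on $n$, we have $\rho_1=\partial h$ with $h$ continuous. Define $f$ by $f=0$ on $F'\times\{0\}$ and $f(t+e)-f(t)=h(t)$. Then (4) holds for $r=1$. Both sides of (4) satisfy (3), so it holds for all $r\in\mathbb Z$.

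Suppose $R=\mathbb R$. The exponential map from the Lie algebra $\mathfrak a$ of $A$ is a covering of the identity component. Lift $(r,b)\mapsto\rho_r(b)$ to a continuous $\mathfrak a$-valued map $\tilde\rho_r(b)$ with $\tilde\rho_0=0$. By uniqueness of path lifting, each $\tilde\rho_r$ is a cocycle and (3) still holds.

The average $\tau=\int_0^1\tilde\rho_y\,dy$ is also a cocycle. Using (3) twice,
$$\begin{aligned}\tilde\rho_r(b)+\tau(b+re)-\tau(b)&=\int_0^1\bigl(\tilde\rho_{r+y}(b)-\tilde\rho_y(b)\bigr)\,dy\\&=\int_0^r\bigl(\tilde\rho_{y+1}(b)-\tilde\rho_y(b)\bigr)\,dy=\int_0^r\tilde\rho_1(b+ye)\,dy.\end{aligned}$$
By induction on $n$, we have $\tilde\rho_1=\partial h$ and $\tau=\partial g$ for continuous $h,g:F\to\mathfrak a$. Then (4) holds with
$$f(t',r)=\exp\Bigl(\int_0^rh(t',y)\,dy-g(t',r)\Bigr).$$

*Step 3: remove a factor.* Directly from the definition of $\partial$,
$$\partial f(c+re1_D)-\partial f(c)=\partial f(c|_D+re)-\partial f(c|_D).$$
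So by (2) and (4), the cocycle $\rho-\partial f$ is unchanged when $re1_D$ is added to its argument. By permutations and reflections, the same holds for every face of codimension $d$ in place of $D$.

Every monomial $v^S$ with $|S|\le w$ is a sum of indicators of such faces. Hence $(\rho-\partial f)(c)$ depends only on the $F'$-component of $c$. By induction on the number of factors, it equals $\partial f'$ for a continuous function $f'$ of the $F'$-coordinate. Thus $\rho=\partial(f+f')$. ∎

**Proof of Lemma 3.** Let $\phi:F\to X'$ be a continuous morphism. The space $F$ is a disjoint union of Euclidean spaces, so the pullback of the bundle $\pi$ to $F$ is trivial. Choose a continuous $s_0:F\to X$ with $\pi\circ s_0=\phi$.

By Theorem A, for each $c\in C^{k+1}(F)$ there is a unique $\rho(c)\in A_k$ such that, for all $a:\{0,1\}^{k+1}\to A_k$,
$$s_0\circ c-a\ \text{ is a cube}\iff\sigma(a)=\rho(c).\tag{5}$$
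We check that $\rho$ is a cocycle. It is clearly invariant under permutations. Taking $a$ supported on one vertex, and using that $C^{k+1}(X)$ is closed, we see that $\rho$ has closed graph. Since $A_k$ is compact, $\rho$ is continuous.

Given cubes $[c_0,c_1]$ and $[c_1,c_2]$, choose $a_0,a_2$ with $\sigma[a_0,0]=\rho[c_0,c_1]$ and $\sigma[0,a_2]=\rho[c_1,c_2]$. By (5),
$$[s_0\circ c_0-a_0,\ s_0\circ c_1]\quad\text{and}\quad[s_0\circ c_1,\ s_0\circ c_2-a_2]$$
are cubes. Gluing them and applying (5) again gives
$$\rho[c_0,c_2]=\sigma[a_0,a_2]=\rho[c_0,c_1]+\rho[c_1,c_2].$$

By Lemma 8, $\rho=\partial f$ with $f$ continuous. By (5), the continuous lift $s=s_0-f$ preserves $(k+1)$-cubes, and hence cubes of lower dimension.

For a cube $c$ of higher dimension, induction on the dimension shows that $s\circ c$ with its top vertex removed is a corner. Complete this corner to a cube. The completion agrees with $s\circ c$ at the top vertex, by uniqueness of completion on a $(k+1)$-dimensional face through that vertex. So $s$ is a morphism. ∎

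**Proof of Lemma 4.** Rescale so that $F=\mathbb Z^a\times\mathbb R^b$, and write $\Delta_hf(t)=f(t+h)-f(t)$. Call an operator $\Delta_{h_1}\cdots\Delta_{h_r}$ *heavy* if each $h_j\in F$ lies on a coordinate axis, of weight $w_j$, and $\sum_jw_j>k$. Heavy operators kill polynomials of degree at most $k$.

They also kill $f$. To see this, discard surplus factors so that $r\le k+1$ and the operator is still heavy. Partition $\{1,\dots,k+1\}$ into nonempty sets $S_1,\dots,S_r$ with $|S_j|\le w_j$. Then $c(v)=t+\sum_jv^{S_j}h_j$ is a cube, and
$$\Delta_{h_1}\cdots\Delta_{h_r}f(t)=\sigma(f\circ c)=0 .$$

Conversely, if a function $g$ from $\mathbb Z^\ell$ to an abelian group is killed by all heavy operators, Newton's formula gives
$$g(x)=\sum_{\alpha:\ \deg x^\alpha\le k}\binom x\alpha\,\Delta^\alpha g(0).\tag{6}$$
Apply (6) to $x\mapsto f(x,0)$ and lift the coefficients to $\mathbb R$. Subtracting the resulting polynomial, we may assume that $f(x,0)=0$ for all $x\in\mathbb Z^a$.

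Now $f$ has a continuous lift $\tilde f:F\to\mathbb R$ with $\tilde f(x,0)=0$. For a heavy operator $\Delta$, the number $\Delta\tilde f(x,y)$ is an integer. Shrink $y$, and all increments along real axes, continuously to $0$. The integer does not change, and at the end it is $0$. So heavy operators kill $\tilde f$.

By (6), $\tilde f$ agrees with a real polynomial of degree at most $k$ on each grid $\mathbb Z^a\times(2^{-j}\mathbb Z)^b$, $j\ge0$. These polynomials agree on $\mathbb Z^{a+b}$, so they are all equal. By continuity, $\tilde f$ equals this polynomial on all of $F$. ∎
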